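# The exterior Robin eigenvalue near the ball: uniform maximality, sharp neighbourhoods and sharp stability

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a bounded open set $\Omega\subset\mathbb R^n$ with Lipschitz boundary, $n\ge2$, let

$$\lambda^\alpha(\Omega)=\inf_{0\ne u\in H^1(\mathbb R^n\setminus\overline\Omega)}\frac{\int_{\Omega^c}|\nabla u|^2+\alpha\int_{\partial\Omega}u^2}{\int_{\Omega^c}u^2}$$

be the bottom of the spectrum of the Robin Laplacian outside $\Omega$. Write $B=B_1$, $r=|x|$ and $\theta=x/r$. Let $P$ denote perimeter and $\nu$ the outer normal. One always has $\lambda^\alpha(\Omega)\le0$, and $\lambda^\alpha(B)<0$ exactly when $\alpha<2-n$. We assume $\alpha<2-n$ throughout.

### Known results

Krejčiřík and Lotoreichik [8, 9] proved that the disc maximises $\lambda^\alpha$ among smooth simply connected planar sets of given area or perimeter. For $n\ge3$ they showed that this fails, and that the ball is optimal among convex sets under a curvature constraint. Bundrock, Girouard, Grebenkov, Levitin and Polterovich [3] showed that for $n\ge3$ and every $\alpha<2-n$, some convex set of the same volume beats the ball.

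The best local result I know of is Bundrock's [2, Theorems 5 and 6]; see also the account in [10]. Fix $\alpha$ and a smooth deformation $\Omega_t$ of $B$ that preserves volume and barycentre and has nonzero normal velocity. Then the second variation of $\lambda^\alpha$ is negative, and for small $|t|$,

$$\lambda^\alpha(B)-\lambda^\alpha(\Omega_t)\ge\Big(\frac1{n+1}-\varepsilon\Big)|\alpha|\,u_B(1)^2\,\big(P(\Omega_t)-P(B)\big).$$

Here $u_B$ is the $L^2$-normalised radial eigenfunction. The range of $t$ may depend on $\alpha$ and on the deformation. Bundrock conjectures that a $C^1$ bound removes the dependence on the deformation.

### New results

Let $\mathcal A_\delta$ be the class of Lipschitz open sets with $B_{1-\delta}\subset\Omega\subset B_{1+\delta}$. No bound on the Lipschitz constant or on the topology is imposed. We call $\Omega$ *star-shaped* if $t\Omega\subset\Omega$ for $0<t<1$.

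**Theorem 1 (one neighbourhood for all $\alpha$).** *Let $n\ge3$.*

*(a) There is $\delta=\delta(n)>0$ such that every star-shaped $\Omega\in\mathcal A_\delta$ with $|\Omega|=|B|$, other than a ball, satisfies*
$$\lambda^\alpha(\Omega)<\lambda^\alpha(B)\qquad\text{for all }\alpha<2-n .$$

*(b) For $0<\gamma<1$ there is $\delta=\delta(n,\gamma)>0$ such that the same holds for every star-shaped $\Omega\in\mathcal A_\delta$, other than a ball, with $P(\Omega)=P(B)$ and $\theta\cdot\nu\ge\gamma$ a.e. on $\partial\Omega$.*

Both parts cover convex sets and $C^1$-small perturbations of $B$. For arbitrary sets the neighbourhood must shrink as $\alpha\to-\infty$, and we find its exact asymptotic size.

Let $\delta_V(\alpha)$ be the supremum of those $\delta\in[0,1)$ such that $\lambda^\alpha(\Omega)<\lambda^\alpha(B)$ for every $\Omega\in\mathcal A_\delta$ with $|\Omega|=|B|$, other than a ball. Define $\delta_P(\alpha)$ in the same way with the constraint $P(\Omega)=P(B)$.

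**Theorem 2 (arbitrary sets).** *Let $n\ge2$. Then $\delta_V(\alpha)$ and $\delta_P(\alpha)$ are positive for every $\alpha<2-n$, and as $\alpha\to-\infty$,*
$$\delta_V(\alpha)\sim\frac{\log|\alpha|}{2|\alpha|},\qquad \delta_P(\alpha)\sim\frac{\log|\alpha|}{4|\alpha|}.$$
*For $n\ge3$ the same holds if only connected sets are admitted.*

Put $d=n-1$, $\beta=-\alpha$ and $\lambda^\alpha(B)=-\kappa^2$. With $K_m$ the modified Bessel function, set

$$b=\kappa^2+d\beta-\beta^2,\qquad \mu_k=\kappa\frac{K_{k+n/2}(\kappa)}{K_{k+n/2-1}(\kappa)}-k-\beta,\qquad \Theta=1-\frac{2b}{n+1}\Big(1-\frac{\mu_1}{\mu_2}\Big).$$

**Theorem 3 (sharp stability).** *Let $n\ge2$, $\alpha<2-n$ and $0<\varepsilon<\Theta$. There is $\delta>0$ such that every Lipschitz open set $\Omega\subset B_{1+\delta}$ with $|\Omega|=|B|$ satisfies*
$$\lambda^\alpha(B)-\lambda^\alpha(\Omega)\ge(\Theta-\varepsilon)\,|\alpha|\,u_B(1)^2\,\big(P(\Omega)-P(B)\big).$$
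*The constant $\Theta$ cannot be increased, and $\Theta>2/(n+1)$.*

### Method and credit

For bounded $\alpha$ we use an expansion in the style of Fuglede [6], carried out directly on sets of finite perimeter. It is expressed through the oscillation of the normal, a quantity used by Fusco and Julin [7]. For the interior problem, local maximality in an $\alpha$-dependent shell is due to Ferone, Nitsch and Trombetti [5].

For large $|\alpha|$ we replace $\Omega$ by the solution $D\subset\Omega$ of an obstacle problem. The coarea comparison between the two sets mirrors Zhao's use of the outward minimising hull for the interior problem [11]. Our trial function interpolates between the radial function and the parallel-coordinate function of [8, 9].

Standard facts on sets of finite perimeter are taken from [1]. Boundary integrals are over the reduced boundary $\partial^*F$, with respect to $\mathcal H^d$ unless another measure is shown.

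## 2. The ball

The parameters are related by $\beta=\beta(\kappa)=\kappa K_{n/2}(\kappa)/K_{n/2-1}(\kappa)$. This is an increasing bijection from $(0,\infty)$ onto $(n-2,\infty)$ [2, §2.1], so we use $\kappa$ as the parameter. Define

$$Q(F,u)=Q_\kappa(F,u)=\beta\int_{\partial^*F}u^2-\int_{F^c}\big(|\nabla u|^2+\kappa^2u^2\big).$$

Then
$$\lambda^\alpha(B)-\lambda^\alpha(\Omega)\ge Q(\Omega,u)/\|u\|^2_{L^2(\Omega^c)}.\tag{1}$$

Let $f_k(r)$ be the multiple of $r^{1-n/2}K_{k+n/2-1}(\kappa r)$ with $f_k(1)=1$. Its product with a spherical harmonic of degree $k$ solves $\Delta u=\kappa^2u$, and $-f_k'(1)=\beta+\mu_k$. Put $f=f_0$, $q=-f'/f$ and $l_k=k(k+n-2)$. Then

$$q'=q^2-dq/r-\kappa^2,\qquad rq(r)=\beta(\kappa r),\qquad -r^2q'(r)=b(\kappa r).\tag{2}$$

If $F=p+R\tilde F$ and $u(x)=\tilde u((x-p)/R)$, scaling gives

$$Q_\kappa(F,u)=R^{n-2}Q_{R\kappa}(\tilde F,\tilde u)-(q(R)-\beta)\int_{\partial^*F}u^2.\tag{3}$$

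**Lemma 4.**

*(a) $\mu_1=b/\beta$ and $0<b\le d-\mu_1$.*

*(b) $2b(1-\mu_1/\mu_k)\le(1-\Theta)(l_k-d)$ for $k\ge2$. Also $1-b/n\le\Theta\le1$ and $d\beta\Theta-b\ge\beta b/n$.*

*(c) $\kappa\le q\le\kappa+d/r$. For $r\ge\frac12$ and $\kappa\ge1$ we have $|q'|\le C(n)$ and $|q''|\le C(n)\kappa$. Finally, $b\to d/2$ as $\kappa\to\infty$.*

*Proof.* We have $\mu_k=\mu(l_k)$, where
$$\mu(l)=\inf_{w(1)=1}\int_1^\infty f^2\,(w'^2+lw^2/r^2)\,r^d\,dr .$$
Indeed, $w=f_k/f$ is the finite-energy solution of the Euler–Lagrange equation, and its energy is $-w'(1)$. The function $\mu$ is concave and nondecreasing, with $\mu(0)=0$ and $\mu(l)>0$ for $l>0$.

(a) Since $f_1=-f'/\beta$, we get $\mu_1=-q'(1)/\beta=b/\beta$, so $b>0$. Since $rq(r)$ increases, $\mu_1\le1$ and $f\le r^{-\beta}$ for $r\ge1$. Testing with $w=r^{-\mu_1}$ gives
$$\mu_1\le\frac{\mu_1^2+d}{2\beta+2\mu_1+1-d}.$$
This rearranges to $2b\le(d-\mu_1)(1+\mu_1)\le2(d-\mu_1)$.

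(b) The function $1-\mu_1/\mu(l)$ is concave and vanishes at $l_1=d$. Its quotient by $l-d$ is therefore nonincreasing. As $l_2-d=n+1$, this is the first claim. Concavity also gives $1\ge\mu_1/\mu_2\ge d/(2n)$, so $1-b/n\le\Theta\le1$. By (a), $d\Theta-\mu_1\ge b-db/n=b/n$.

(c) By (2), $q$ decreases, and its limit is $\kappa$. The other bounds follow from (2), its derivative, and $0<b<d$. The limit of $b$ follows from the Hankel expansion $\beta=\kappa+\frac d2+\frac{d(d-2)}{8\kappa}+O(\kappa^{-2})$. ∎

## 3. Sets in a thin shell

Call a set $F$ of finite perimeter *$\delta$-normalised* if $B_{1-\delta}\subset F\subset\overline B_{1+\delta}$, $|F|=|B|$, and its barycentre is $0$. Any set of finite perimeter satisfying the two inclusions, with $\delta$ small, has the form $p+R\tilde F$. Here $|p|\le C\delta$, $|R-1|\le\delta$, and $\tilde F$ is $C\delta$-normalised.

For a $\delta$-normalised $F$, put $\chi=1-\theta\cdot\nu\in[0,2]$ and

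$$E=\int_{\partial^*F}\chi,\qquad T=\int_{\partial^*F}\chi(2-\chi)\le2E,\qquad \mathcal D=P(F)-P(B).$$

Let $\zeta=(r^n-1)/n$, and let $\omega$ be the signed measure $r^{-d}(\theta\cdot\nu)\,\mathcal H^d$ on $\partial^*F$. On $S=\partial B$ define
$$h(\theta)=\int_0^\infty(1_F-1_B)(r\theta)\,r^d\,dr .$$
Write $h=\sum h_k$ for its expansion in spherical harmonics, and $\|\cdot\|$ for the norm of $L^2(S)$. Then $h_0=0$ and $|h|\le C\delta$.

**Lemma 5.** *For $\delta\le\delta(n)$ the following hold, with constants depending only on $n$ (and on $t$ in (d)).*

*(a) $\int\zeta\,d\omega=0$. Both $2\int_{F\triangle B}|\zeta|\,dx$ and $\int\zeta^2\,d|\omega|$ equal $\|h\|^2+O(\delta^2E)$.*

*(b) $2d\int\zeta^2\,d|\omega|\le T+C\delta E$, $\ \|h\|^2\le CE$, and $\|h_1\|^2\le C\delta^2E$.*

*(c) $\mathcal D=E-\frac d2\|h\|^2+O(\delta E)$ and $E/3\le\mathcal D\le2E$.*

*(d) For $t>0$, $\ \sum_{k\ge2}\big(\frac{l_k}{1+tl_k}-d\big)\|h_k\|^2\le2\mathcal D+C_t\delta E$.*

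*Proof.* For a $C^1$ function $G(\zeta,\theta)$, the divergence theorem applied to $Gr^{-d}\theta$ gives
$$\int G\,d\omega=\int_SG(0,\theta)+\int(1_F-1_B)\,\partial_\zeta G\,dx.\tag{4}$$
In particular $\int\zeta\,d\omega=0$ and $\int\zeta^2d\omega=2\int_{F\triangle B}|\zeta|$.

The radial projection $\partial^*F\to S$ has Jacobian $r^{-d}|\theta\cdot\nu|$. Give each point of a fibre the sign of $\theta\cdot\nu$. By the area formula and (4), almost every fibre is finite and satisfies $\sum\pm1=1$ and $\sum\pm\zeta=h$.

Let $j(\theta)$ be the number of negative points. Then $\int_Sj\le CE$, because $(\theta\cdot\nu)_-\le\chi$. If $j=0$, the fibre is one point, at which $\zeta=h$. Otherwise it has at most $3j$ points, and both $\sum\zeta^2$ and $h^2$ are at most $C\delta^2j$. This proves (a).

Let $\psi=(1-t\Delta_S)^{-1}h$. By $W^{2,p}$ estimates, $\psi\in C^1$ and $|\nabla_S\psi|\le C_t\delta$. The field $r\nabla_S\psi$ is orthogonal to $\theta$ and has divergence $\Delta_S\psi$. The part of $\nu$ orthogonal to $\theta$ has squared length $\chi(2-\chi)$. Hence
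$$-2\int_Sh\,\Delta_S\psi=-2\int_{\partial^*F}r\nabla_S\psi\cdot\nu\le\int_{\partial^*F}\Big(r^{d+2}\chi(2-\chi)+r^{-d}|\nabla_S\psi|^2\Big).$$
We have $r^{-d}\mathcal H^d=\omega+r^{-d}\chi\mathcal H^d$. So by (4), the last term contributes at most $\|\nabla_S\psi\|^2+C_t\delta^2E$. Expanding in harmonics, we obtain
$$\sum_{k\ge1}\frac{l_k}{1+tl_k}\|h_k\|^2\le T+C_t\delta E.\tag{5}$$

The barycentre condition gives $\|h_1\|\le C\int_{F\triangle B}|\zeta|$, and this integral is $O(\delta^2)$. By (a), $\|h_1\|^2\le C\delta^2(\|h\|^2+\delta^2E)$. Now (b) follows from (5), with $t$ chosen so that $l_2/(1+tl_2)=2d+1$.

Finally, $\mathcal D=E+d\int(1_F-1_B)/r$ and $1/r=1-\zeta+O(\zeta^2)$. With (a) and (b) this gives (c). Then (5) gives (d). ∎

## 4. Bounded parameters

In this section $\kappa$ ranges over a set $I$. This is a compact subset of $(0,\infty)$ or, if $n\ge3$, an interval $(0,\kappa_*]$. Constants may depend on $I$ and $\varepsilon$. They stay uniform as $\kappa\to0$ when $n\ge3$, because then $f_k\to r^{2-n-k}$ in $C^2[\frac12,2]$, $\beta$ and $b$ tend to $n-2$, and $\mu_k\to k$.

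**Proposition 6.** *Given $\varepsilon>0$, let $\delta$ be small. Then for every $\kappa\in I$ and every $\delta$-normalised Lipschitz set $\Omega$ there is $u$ with $Q(\Omega,u)\ge(\Theta-\varepsilon)\beta\mathcal D$. For fixed $\kappa$, also $\|u\|_{L^2(\Omega^c)}^2=\|f\|^2_{L^2(B^c)}+O(\delta)$.*

*Proof.* Choose $N\ge2$ with $\varepsilon(l_N-d)>4d$, and set
$$u=f+\phi,\qquad\phi=\sum_{k=2}^N\frac b{\mu_k}f_k(r)h_k(\theta).$$
On the shell, $\|\phi\|_{C^1}\le C\|h\|\le C\delta$. The claim on the $L^2$ norm is clear. The divergence theorem applied to $\beta u^2\theta$ gives
$$Q(\Omega,u)=\beta\int_{\partial\Omega}u^2\chi+Q(B,u)+\int(1_\Omega-1_B)W,$$
where $W=|\nabla u+\beta u\theta|^2+(\kappa^2-\beta^2+d\beta/r)u^2$.

The first term is $\beta E+O(\delta E)$. The second is $-\sum_{k=2}^N b^2\|h_k\|^2/\mu_k$. Since $f'+\beta f$ vanishes at $r=1$,
$$W=b-\beta(d+2b)\zeta+2b\,\phi|_S(\theta)+O(\zeta^2+\|h\|^2).$$
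By Lemma 5(a)–(c) and $b=\beta\mu_1$, we get
$$Q(\Omega,u)/\beta=\mathcal D-b\sum_{k\ge2}a_k\|h_k\|^2+O(\delta E),$$
where $a_k=1-\mu_1/\mu_k$ for $k\le N$ and $a_k=1$ for $k>N$.

By Lemma 4(b) and the choice of $N$, there is a small $t>0$ with
$$2ba_k\le\Big(1-\Theta+\frac\varepsilon2\Big)\Big(\frac{l_k}{1+tl_k}-d\Big)\qquad\text{for all }k\ge2.$$
Lemma 5(c) and (d) finish the proof. ∎

**Corollary 7.** *$\delta_V$ and $\delta_P$ are bounded below by a positive constant for $\kappa\in I$.*

*Proof.* Let $\Omega=p+R\tilde\Omega\in\mathcal A_\delta$ not be a ball. Under the volume constraint, $R=1$ and $\mathcal D>0$, so Proposition 6 and (1) apply.

Under the perimeter constraint, $1-\delta\le R<1$ and $\mathcal D(\tilde\Omega)=P(B)(R^{-d}-1)\ge dP(B)(1-R)$. By (3) and Proposition 6 on a slightly larger parameter set,
$$Q(\Omega,u)\ge P(B)(1-R)\big(d\beta(\Theta-\varepsilon)-b-o(1)\big)$$
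as $\delta\to0$, uniformly on $I$. For small $\varepsilon$ and $\delta$ this is positive by Lemma 4(b). ∎

**Proof of Theorem 3.** Note that $u_B(1)^2=\|f\|^{-2}_{L^2(B^c)}$ and $|B\setminus\Omega|\le C\delta$. Put $\mathcal D=P(\Omega)-P(B)$.

If $\mathcal D\ge1$, take $u=\min(f,1)$. Then
$$Q(\Omega,u)\ge\beta f(1+\delta)^2P(\Omega)-\beta P(B)-C\delta\ge(1-C\delta)\beta\mathcal D,$$
and (1) gives the claim.

If $\mathcal D<1$, we may assume $\lambda^\alpha(\Omega)\ge-C$, since otherwise there is nothing to prove. Then $\beta\int_{\partial\Omega}v^2\le\int_{\Omega^c}(|\nabla v|^2+Cv^2)$ for all $v$. Let $m(t)=|B_t\setminus\Omega|$. The $BV$ Sobolev inequality for $v^21_{\Omega^c}$, with $v$ a radial cutoff, gives
$$m(t)^{d/n}\le C(t'-t)^{-2}m(t')\qquad(0<t<t'\le1).$$
By the De Giorgi–Stampacchia iteration, $m(1-\delta')=0$ for $\delta'=C\delta^{1/(2n)}$. So $\Omega\in\mathcal A_{\delta'}$, and Proposition 6 applies after a translation.

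For optimality, take a smooth volume-preserving deformation whose normal velocity is a unit-norm harmonic of degree 2. The first variations vanish. The second variation formulas in [2, §3.3.2] give $\ddot P=n+1$ and
$$\ddot\lambda=u_B(1)^2\big(2b\beta-(n+1)\beta-2b^2/\mu_2\big)=-\Theta\beta\,u_B(1)^2\ddot P .$$

Finally, $b\le n-2$ for $n\ge3$ and $b\le\frac12$ for $n=2$, by [2, Lemma 7]. Hence $\Theta\ge1-b/n>2/(n+1)$. ∎

## 5. An inner obstacle problem

Let $\Omega\in\mathcal A_\delta$, $\delta\le\frac14$ and $\Lambda\ge4d$. Minimise
$$\mathcal F(F)=P(F)-\Lambda\int_F\frac{dx}r$$
over measurable $F\subset\Omega$. By $BV$ compactness there is a minimiser $D$ of largest volume.

**Inclusions.** Suppose $A\subset\Omega$ minimises $\mathcal F$ among its own subsets. Submodularity gives
$$\mathcal F(D\cup A)\le\mathcal F(D)+\mathcal F(A)-\mathcal F(D\cap A)\le\mathcal F(D),$$
so $A\subset D$ up to a null set. This applies to $A=B_{1-\delta}$, because $P(F)\ge\int_Fd/r$ with equality for centred balls. If $\Omega$ is star-shaped, it also applies to $A=tD$ for $0<t<1$, because $\mathcal F(tF)=t^d\mathcal F(F)$. Thus $D\supset B_{1-\delta}$, and $D$ is star-shaped if $\Omega$ is.

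**Density estimates.** Let $y$ be in the support of the perimeter measure of $D$, and put $m(\rho)=|D\cap B_\rho(y)|$. Comparison with $D\setminus B_\rho(y)$ gives $P(D\cap B_\rho(y))\le2m'+2\Lambda m$ for a.e. small $\rho$. By the isoperimetric inequality, $m(\rho)\ge c\rho^n$ for $\rho\le\rho_0$.

Likewise $|B_\rho(y)\setminus D|\ge c\rho^n$. If $B_{\rho/2}(y)\subset\Omega$, this follows by comparison with $D\cup B_t(y)$, $t<\rho/2$. Otherwise it follows from the Lipschitz property of $\Omega$. The constants $c$ and $\rho_0$ may depend on $\Omega$ and $\Lambda$; we use them only qualitatively.

We may therefore take $D$ to be the compact support of $1_D\,dx$. Then $|\partial D|=0$, and $\mathcal H^d(\partial D\setminus\partial^*D)=0$ by Federer's theorem. Also $P(D;B_\rho(y))\ge c\rho^d$ for $y\in\partial D$ and $\rho\le\rho_0$.

**Two comparison inequalities.** If $v\in BV(\mathbb R^n)$ and $0\le v\le m1_\Omega$ for a constant $m$, the coarea formula gives $\mathrm{TV}(v)-\Lambda\int v/r\ge m\mathcal F(D)$. Let $\varphi\ge0$ be Lipschitz and $m\ge\sup_\Omega\varphi$. The choices $v=(m-\varphi)1_D$ and $v=(m-\varphi)1_D+\varphi1_\Omega$ give, respectively,

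$$\int_{\partial^*D}\varphi\le\int_D\big(|\nabla\varphi|+\Lambda\varphi/r\big),\tag{6}$$

$$\mathcal R(\varphi):=\int_{\partial\Omega}\varphi-\int_{\partial^*D}\varphi+\int_{\Omega\setminus D}\big(|\nabla\varphi|-\Lambda\varphi/r\big)\ge0.\tag{7}$$

For $c>0$ we have $\mathcal R(\varphi)=\mathcal R(\min(\varphi,c))+\mathcal R((\varphi-c)_+)$. Hence
$$\mathcal R(\min(\varphi,c))\le\mathcal R(\varphi).\tag{8}$$

Let $s=\operatorname{dist}(\cdot,D)$. For $y\in\partial^*D$ let $\ell(y)=\sup\{t\ge0:s(y+t\nu(y))=t\}$. The next lemma is an inequality of Heintze–Karcher type. Its first step adapts the superharmonicity of the distance to a minimal boundary, due to Caffarelli and Córdoba [4].

**Lemma 8.** *For every Borel function $g\ge0$,*
$$\int_{D^c}g\le\int_{\partial^*D}\int_0^{\ell(y)}g(y+t\nu(y))\,e^{2\Lambda t}\,dt\,d\mathcal H^d(y).\tag{9}$$

*Proof. Step 1: $\Delta s\le2\Lambda$ a.e. in $D^c$.* In $D^c$ the function $s$ is locally semiconcave. It is twice differentiable a.e. by Alexandrov's theorem, and its Hessian eigenvalues satisfy $\xi_i\le1/s$.

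Suppose $\Delta s(x_0)>2\Lambda$ at such a point, and let $y_0$ be its nearest point in $D$. Put
$$\phi(y_0+v)=\nabla s(x_0)\cdot v+\tfrac12\nabla^2s(x_0)(v,v)-\varepsilon|v|^2 .$$
If $y_0+v\in D$, then $s(x_0+v)\le s(x_0)$. So $\phi(y_0+v)\le-\varepsilon|v|^2/2$ for such $v$ near $0$.

The second derivative of $s$ at $x_0$ in the direction $\nabla s$ vanishes. So for small $\varepsilon$, the field $Y=\nabla\phi/|\nabla\phi|$ has $\operatorname{div}Y>2\Lambda$ near $y_0$. For small $a>0$, the function $\varphi=(\phi+a)_+$ near $y_0$ extends by zero to a Lipschitz function on $D$, and $\int_D\varphi>0$. Then
$$\int_{\partial^*D}\varphi\ge\int_D\operatorname{div}(\varphi Y)>\int_D(|\nabla\varphi|+2\Lambda\varphi),$$
which contradicts (6).

*Step 2: the flow along normals.* At differentiability points of $s$ in $\{s>t\}$, put $\Phi_t(x)=x-t\nabla s(x)$. This map lowers $s$ by $t$. It preserves differentiability, the gradient $\nabla s$, and the nearest point $\pi(x)$. So it is injective, and $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$.

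It is approximately differentiable a.e. On $\{s>a\}$, with $\xi^+=\sum(\xi_i)_+\le n/a$ and $t$ small, its Jacobian satisfies
$$\prod_i(1-t\xi_i)\ge(1-t\xi^+)\big(1+t(\xi^+-2\Lambda)\big)\ge1-2\Lambda t-n^2t^2/a^2 .$$
For arbitrary $t$, apply the area formula $j$ times with step $t/j$. Letting $j\to\infty$ and then $a\to0$ gives
$$\int_{\{s>t\}}g\circ\Phi_t\le e^{2\Lambda t}\int_{D^c}g.\tag{10}$$

*Step 3: passing to the boundary.* Suppose a compact countably $\mathcal H^d$-rectifiable set has $\mathcal H^d$-measure at least $c\rho^d$ in every small ball centred on it, and finite total measure. Then its Minkowski content equals its $\mathcal H^d$-measure [1, Theorem 2.104]. Hence
$$\varepsilon^{-1}|\{\operatorname{dist}(\cdot,\partial D)\le\varepsilon\}|\to2P(D).$$
By lower semicontinuity of total variation, the inner and outer parts each contribute at least $P(D)$ in the limit. So each contributes exactly $P(D)$, and $(1-s/\varepsilon)_+\to1_D$ strictly in $BV$.

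Let $G(y,v,t)\ge0$ be continuous with compact support. Applying (10) to the layers $j\varepsilon<s\le(j+1)\varepsilon$ gives
$$\int_{D^c}G(\pi,\nabla s,s)\le\int_{\{0<s\le\varepsilon\}}\sum_{j\ge0}e^{2\Lambda j\varepsilon}G(\pi,\nabla s,s+j\varepsilon).$$
By Reshetnyak's continuity theorem [1, Theorem 2.39], the right side tends to $\int_{\partial^*D}\int_0^\infty G(y,\nu,t)e^{2\Lambda t}dt$. The resulting inequality between Radon measures extends to all Borel $G\ge0$. Take $G=g(y+tv)1_{\{s(y+tv)=t\}}$. ∎

## 6. A trial function for large parameters

In Sections 6 and 7, $C$ depends only on $n$.

**Proposition 9.** *Given $\Lambda\ge1$ and $0<\eta\le1$, there are $\delta_0,\kappa_0>0$ with the following property. Let $\delta\le\delta_0$ and $\kappa\ge\kappa_0$. Let $D$ be a compact $\delta$-normalised set that satisfies (9) and*
$$\kappa e^{-2\kappa\ell(y)}\ge\kappa_0\qquad\text{whenever }y\in\partial^*D\text{ and }\chi(y)>2-\eta.\tag{11}$$
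*Then there is a positive Lipschitz function $u\in H^1(\mathbb R^n)$ with $Q(D,u)\ge\Lambda E$ and*
$$|\nabla u|\le2\kappa u,\qquad u^2\le2\ \text{ on }\partial D,\qquad u^2\ge\tfrac89e^{-2\kappa s}\ \text{ on }\{s\le\delta\}.\tag{12}$$

*Proof.* We choose $M$ large in terms of $n,\Lambda,\eta$. We then choose $\delta_0$ and $\kappa_0$ so that $M^2\delta_0$ and $M^2/\kappa_0$ are small. Put
$$\tau=M/\kappa,\qquad z=r-1-s,\qquad\varrho=(1-\tau)(1+s)+\tau r,\qquad u=f(\varrho).$$
Then $\varrho=1+s+\tau z$ and $r=\varrho+(1-\tau)z$. We have $z\le\delta$ everywhere and $|z|\le\delta$ on $\overline{D^c}$. So (12) follows from Lemma 4(c).

On $D^c$ put $\chi=1-\theta\cdot\nabla s$. Almost everywhere there,
$$\partial_rz=\chi,\qquad\partial_r\varrho=1-(1-\tau)\chi,\qquad|\nabla\varrho|^2=1-2\tau(1-\tau)\chi .$$

*Step 1: an identity.* Let $w=f'^2+\kappa^2f^2$ and
$$\Psi(\varrho,z)=\int_\varrho^\infty w(t)\,\big(t+(1-\tau)z\big)^d\,dt .$$
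The divergence theorem applied to $\Psi r^{-d}\theta$ on $D^c$ gives
$$\int\Psi\,d\omega=\int_{D^c}\Big(w(\varrho)\big(1-(1-\tau)\chi\big)-r^{-d}\Psi_z\chi\Big).$$
Also $|\nabla u|^2+\kappa^2u^2=w(\varrho)-2\tau(1-\tau)f'(\varrho)^2\chi$. Therefore
$$Q(D,u)=\int J\,d\omega+\beta\int_{\partial^*D}u^2\chi-\int_{D^c}H\chi,\tag{13}$$
where
$$J=\beta u^2r^d-\Psi,\qquad H=(1-\tau)\big(w-2\tau f'^2\big)(\varrho)+r^{-d}\Psi_z .$$
By Lemma 4(c), $w(\varrho+t)\le C\kappa^2u^2e^{-2\kappa t}$, so $r^{-d}\Psi_z\le C\kappa u^2$. Thus
$$H\le\big(2(1-\tau)^2\kappa^2+C\kappa\big)u^2\le2\kappa(\kappa-2M+C)u^2.\tag{14}$$

*Step 2: the term $J$.* On $\partial D$ we have $r=1+z$ and $\varrho=1+\tau z$. Since $w(t)=-(qf^2)'(t)-d\,(qf^2)(t)/t$, integration by parts gives
$$J=(\beta-q(\varrho))u^2r^d+d(1-\tau)zA(z),$$
where
$$A(z)=\int_0^\infty(qf^2)(1+\tau z+t)\,\frac{(1+z+t)^{d-1}}{1+\tau z+t}\,dt .$$

By Lemma 4(c), the first term of $J$ is
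$$\big(b\tau z+O(\kappa\tau^2z^2)\big)\big(1+O(M|z|)\big)=b\tau z+O(z^2).$$
Next, $A(0)\le\frac{\kappa+d}{2\kappa-d}\le\frac12+C/\kappa$. The logarithmic $z$-derivative of the integrand of $A$ is at most $2M+C$ in absolute value. So $|A(z)-A(0)|\le(M+C)|z|$.

Since $z=\zeta+O(\zeta^2)$, there is a constant $a_0$ with $|a_0|\le C$ and $|J-a_0\zeta|\le(dM+C)\zeta^2$. By Lemma 5(a) and (b),
$$\int J\,d\omega\ge-\frac{dM+C}{2d}(T+C\delta E)\ge-\tfrac23M(T+C\delta E).\tag{15}$$

*Step 3: the terms containing $\chi$.* Fix $y\in\partial^*D$ and let $0<t<\ell(y)$. At $y+t\nu$ we have $\nabla s=\nu$, so $\chi=1-\frac{d}{dt}|y+t\nu|$. By convexity of the norm this is at most $\chi(y)$. Hence $d\varrho/dt=1-\tau\chi\ge1-\tau\chi(y)$, and
$$u^2(y+t\nu)\le u^2(y)\,e^{-2(\kappa-M\chi(y))t}.$$
Put $a=2(\kappa-M\chi(y)-\Lambda)\in[\kappa,2\kappa]$. By (9),
$$\int_{D^c}u^2\chi\le\int_{\partial^*D}u^2\chi\,\frac{1-e^{-a\ell}}a .$$
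Moreover $2\kappa(\kappa-2M+C)/a\le\kappa-M(2-\chi)+C\Lambda$. By (14) and $\beta\ge\kappa$, the last two terms of (13) together are at least
$$\int_{\partial^*D}u^2\chi\Big(M(2-\chi)-C\Lambda+\frac\kappa2e^{-2\kappa\ell}\Big).$$

By (11) and the choice of $M$, the bracket is at least
$$M\max(2-\chi,\eta)-C\Lambda\ge M\Big(\frac34(2-\chi)+\frac\eta8\Big).$$
Since $u^2\ge\frac89$ on $\partial D$, the integral is at least $\frac23MT+\frac19M\eta E$. Adding (15) gives
$$Q(D,u)\ge M(\eta/9-C\delta)E\ge\Lambda E.\qquad∎$$

## 7. Proof of Theorem 1 and of the lower bounds in Theorem 2

By Corollary 7 it suffices to treat large $\kappa$. Fix $0<\varepsilon<1$. We consider $\Omega\in\mathcal A_\delta$ in four cases.

1. $|\Omega|=|B|$ and $\Omega$ is star-shaped.
2. $P(\Omega)=P(B)$, $\Omega$ is star-shaped, and $\theta\cdot\nu\ge\gamma$.
3. $|\Omega|=|B|$ and $\delta=(1-\varepsilon)\frac{\log\kappa}{2\kappa}$.
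4. $P(\Omega)=P(B)$ and $\delta=(1-\varepsilon)\frac{\log\kappa}{4\kappa}$.

The constant $\Lambda$ will depend only on $n$ and $\gamma$. After it is fixed, $\delta$ and $1/\kappa$ are taken small. In particular $\Lambda(\delta+1/\kappa)$ is small. In Cases 1 and 2 no relation between $\delta$ and $\kappa$ is imposed.

Let $D=p+R\tilde D$ be the set of Section 5. Here $1-\delta\le R\le1$, and $\tilde D$ is $C\delta$-normalised, where we take $C\ge4$. Since $R\le1$, the set $\tilde D$ also satisfies (9). From $\mathcal F(D)\le\mathcal F(B_{1-\delta})$ we get $P(D)\le C$. Write $E=E(\tilde D)$.

**Verification of (11).** In Cases 1 and 2 take $\eta=\frac12$; in Cases 3 and 4 take $\eta=\varepsilon/2$. A point of $\partial^*\tilde D$ with $\chi>2-\eta$ corresponds to a point $y\in\partial^*D$ with $\theta\cdot\nu\le-1+\eta+C\delta<0$.

In Cases 1 and 2, the segment $[0,y]\subset D$ then meets every ball $B_t(y+t\nu)$. So $\ell(y)=0$.

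In Cases 3 and 4, suppose $\ell(y)\ge t:=\delta/(1-\eta)$. Then
$$t=s(y+t\nu)\le|y+t\nu|-(1-\delta)\le2\delta-(1-\eta-C\delta)t+t^2,$$
which is false for small $\delta$. So $\ell(y)\le\delta/(1-\eta)$, and $\kappa e^{-2\kappa\ell(y)}\ge\kappa^{\varepsilon/2}\to\infty$.

The product $\kappa\ell$ is invariant under rescaling. So (11) holds for $\tilde D$ with parameter $R\kappa$.

**The basic inequality.** Apply Proposition 9 to $\tilde D$ with parameter $R\kappa$, and scale back. Since $s\le2\delta$ on $\overline\Omega$, the lower bound in (12) holds on all of $\overline\Omega$. By (3) and Lemma 4(c),
$$Q(D,u)\ge\tfrac\Lambda2E-C(1-R).$$
By the definition of $\mathcal R$,
$$Q(\Omega,u)-Q(D,u)=\beta\mathcal R(u^2)+\int_{\Omega\setminus D}\Big((|\nabla u|-\beta u)^2+\big(b+\beta(\Lambda/r-d)\big)u^2\Big).$$
With $U=\kappa\int_{\Omega\setminus D}u^2$, we obtain
$$Q(\Omega,u)\ge\tfrac\Lambda2(E+U)+\kappa\mathcal R(u^2)-C(1-R).\tag{16}$$

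**Estimating $1-R$.** Put $V=|\Omega\setminus D|$ and $\Pi=P(\Omega)-P(D)$. By (7), $0\le\Pi\le\mathcal R(1)+2\Lambda V$. Under the volume constraint, $|B|(1-R^n)=V$. Under the perimeter constraint, Lemma 5(c) gives $P(B)(1-R^d)\le\Pi+2E$. Thus
$$1-R\le CV\ \text{ in Cases 1 and 3},\qquad1-R\le C(\Pi+E)\ \text{ in Cases 2 and 4}.\tag{17}$$

Let $\varphi=\min(1,2u^2)$, which equals $1$ on $D$. By (8) and (12),
$$0\le\mathcal R(\varphi)\le2\mathcal R(u^2),\qquad\int_{\Omega\setminus D}|\nabla\varphi|\le8U,\qquad\int_{\Omega\setminus D}\varphi\le2U/\kappa .$$
Put $Z=\int_{\partial\Omega}(1-\varphi)$ and $Z_0=\int_{\partial\Omega}(1-\varphi)|\theta\cdot\nu|\le Z$. The definition of $\mathcal R(\varphi)$ gives
$$Z\le\Pi+8U,\qquad\Pi\le Z+2\mathcal R(u^2)+U.\tag{18}$$
The field $\zeta r^{-d}\theta$ has divergence $1$ and size $O(\delta)$ on the shell. The divergence theorem applied to $(1-\varphi)\zeta r^{-d}\theta$ on $\Omega$ therefore gives
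$$V\le C\delta Z_0+C(\delta+1/\kappa)U.\tag{19}$$

*Cases 1 and 2.* Here $\theta\cdot\nu\ge0$ on $\partial\Omega$. The divergence theorem applied to $(1-\varphi)r^{-d}\theta$ gives $Z_0\le CU$. So $V\le CU$ by (19). In Case 2 we also have $Z\le Z_0/\gamma$, so $\Pi\le(C/\gamma)U+2\mathcal R(u^2)$ by (18).

*Cases 3 and 4.* By (18), $Z_0\le\mathcal R(1)+2\Lambda V+8U$. Insert this in (19) and absorb the term containing $V$. We get
$$V\le C\delta\mathcal R(1)+C(\delta+1/\kappa)U,\qquad\Pi\le C\mathcal R(1)+CU.$$
On $\overline\Omega$ we have $u^2\ge\frac12e^{-4\kappa\delta}$. So (8) gives $\mathcal R(1)\le2e^{4\kappa\delta}\mathcal R(u^2)$. In Case 3, $\delta e^{4\kappa\delta}=o(\kappa)$. In Case 4, $e^{4\kappa\delta}=o(\kappa)$.

**Conclusion.** In all four cases, (17) now gives
$$1-R\le C_*(E+U)+o(\kappa)\,\mathcal R(u^2)\qquad(\kappa\to\infty),$$
uniformly in $\Omega$, with $C_*=C_*(n,\gamma)$ independent of $\Lambda$. Choose $\Lambda$ large in terms of $C_*$. Then (16) gives $Q(\Omega,u)\ge E+U$ for large $\kappa$.

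If $E+U=0$, then $\Omega=D$ a.e., and $D$ is a ball by Lemma 5(c). Otherwise (1) gives $\lambda^\alpha(\Omega)<\lambda^\alpha(B)$. Since $|\alpha|=\kappa+O(1)$, this proves Theorem 1 and the lower bounds in Theorem 2. ∎

## 8. The upper bounds in Theorem 2

Fix $0<\varepsilon<\frac12$ and let $\kappa$ be large. We choose two parameters $g$ and $\sigma$.

- For the volume constraint, $g=(1+\varepsilon)\frac{\log\kappa}{\kappa}$, and $\sigma$ is a small constant depending on $n$.
- For the perimeter constraint, $g=(1+\varepsilon)\frac{\log\kappa}{2\kappa}$, and $\sigma=\kappa^{-1/d}$.

Choose $\lfloor c\kappa^d\rfloor$ points $x_i$, with $c=c(n,\varepsilon)>0$ and mutual distances at least $3/\kappa$, in the cap $\{r=1+g,\ \theta_1\ge1-\varepsilon\}$. Let
$$\Omega=B_R\cup\bigcup_iB_{\sigma/\kappa}(x_i),$$
where $R<1$ is fixed by the constraint. In both cases $1-R$ is comparable to $1/\kappa$. The translate of $\Omega$ by $(-g/2,0,\dots,0)$ lies in $\mathcal A_\delta$ with $\delta=(1+2\varepsilon)g/2$.

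Let $\beta'=(\beta+q(R))/2>\beta$. It suffices to prove
$$\int_{\Omega^c}(|\nabla v|^2+\kappa^2v^2)\ge\beta'\int_{\partial\Omega}v^2\qquad\text{for all }v\in C_c^\infty(\mathbb R^n).\tag{20}$$
Indeed, (20) implies $\lambda^\alpha(\Omega)\ge-\kappa^2\beta/\beta'>\lambda^\alpha(B)$, and $\varepsilon$ is arbitrary.

Write $v=f\psi$, $X=\int_{\Omega^c}f^2|\nabla\psi|^2$ and $Y=\int_{\partial B_R}\psi^2$. Let $\Gamma$ be the union of the small spheres. Integration by parts shows that the left side of (20) equals $X+\int_{\partial\Omega}q\,(\theta\cdot\nu)\,v^2$. By (2) and Lemma 4(c), $q(R)-\beta'\ge c'/\kappa$ with $c'=c'(n,\varepsilon)>0$. So the left side of (20) minus the right side is at least
$$X+\frac{c'}\kappa Y-C\kappa\int_\Gamma v^2.\tag{21}$$

Extend $\psi$ into each small ball, with Dirichlet integral at most $C$ times that on the concentric annulus of twice the radius. On each $B_{1/\kappa}(x_i)$ the function $f$ varies by a bounded factor. So $\int_{B_R^c}f^2|\nabla\psi|^2\le CX$.

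Since $\int_R^rf^{-2}\le f(r)^{-2}/(2\kappa)$, the Cauchy–Schwarz inequality gives
$$f(r)^2\psi(r\theta)^2\le2f(r)^2\psi(R\theta)^2+\kappa^{-1}\int_R^rf^2(\partial_r\psi)^2 .$$
Integrating over a shell, we get
$$\kappa^2\int_{\{|r-1-g|<1/\kappa\}}f^2\psi^2\le C\kappa e^{-2\kappa g}Y+CX.\tag{22}$$

For $\sigma\le\frac12$ and any $H^1$ function $\phi$, integration along radii gives the trace inequality
$$\int_{\partial B_\sigma}\phi^2\le C\int_{B_1\setminus B_\sigma}\big(\sigma^d\phi^2+\sigma|\log\sigma|\,|\nabla\phi|^2\big).\tag{23}$$
Rescale (23) to the disjoint balls $B_{1/\kappa}(x_i)$, apply it to $\psi$, sum over $i$, and use (22). This yields
$$\kappa\int_\Gamma v^2\le C\sigma|\log\sigma|\,X+C\sigma^d\kappa e^{-2\kappa g}Y.$$
In both cases $\sigma$ is small and $\sigma^d\kappa e^{-2\kappa g}\le\kappa^{-1-\varepsilon}$. So (21) is nonnegative for large $\kappa$, which proves (20).

**Connected examples for $n\ge3$.** Keep $\kappa$ fixed. Join each small ball to $B_R$ by a radial cylinder of radius $a$, and call the resulting set $\Omega_a$. After a bi-Lipschitz change of variables independent of $a$, each cylinder crosses a slab perpendicularly.

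The cross-sections have dimension $n-1\ge2$. On each of them apply (23) in that dimension, and a rescaled linear extension operator that is bounded both in $L^2$ and in the Dirichlet norm. It follows that functions bounded in $H^1$ outside $\Omega_a$ have extensions bounded in $H^1$ outside $\Omega$. Their traces on the cylinders tend to $0$ in $L^2$ as $a\to0$.

Fix $\beta''\in(\beta,\beta')$. By weak lower semicontinuity and compactness of the trace on $\partial\Omega$, (20) holds for $\Omega_a$ with constant $\beta''$ once $a$ is small. A dilation by a factor $1+o(1)$ restores the constraint and keeps the constant above $\beta$. This completes the proof of Theorem 2. ∎
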